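\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsthm}

\title[Jackson--Stechkin constants at the critical step]
{The Bohr--Favard inequality for differences at the critical step
and the size of Jackson--Stechkin constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma_m=\binom m{\lfloor m/2\rfloor}^{-1}$. We prove that the best
uniform approximation by trigonometric polynomials satisfies
$E_{n-1}(f)\le(1+\frac2{5\alpha^2})\gamma_m\,\omega_m(f,\frac{\alpha\pi}n)$
for all $m,n$ and $\alpha\ge1$. This gives the exact order of the
Jackson--Stechkin constant at the critical step $\pi/n$. We show that for
even $m$ the factor in front of $\gamma_m$ can never be replaced by $1$,
which disproves a conjecture of Foucart, Kryakin and Shadrin. We also
find the exact order of the constants in $L_p$, $1\le p\le\infty$.
\end{abstract}

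\maketitle

\section{Introduction}\label{sec1}

Write $T=\mathbb R/2\pi\mathbb Z$, and let $T_n$ consist of the real
trigonometric polynomials of degree at most $n$. For real
$f\in L_p(T)$, $1\le p\le\infty$, put
$$
E_n(f)_p:=\inf_{\tau\in T_n}\|f-\tau\|_p,\qquad
\omega_m(f,\delta)_p:=\sup_{|t|\le\delta}\|\Delta_t^mf\|_p,
$$
$$
\Delta_t^mf(x):=\sum_{j=0}^m(-1)^{m-j}\binom mj f(x+(j-m/2)t).
$$
For $p=\infty$ we work in $C(T)$ and drop the index $p$. Let
$J_m(n,\alpha)_p$ be the least constant $J$ in the Jackson--Stechkin
inequality \cite[p.~205]{DL}
$$
E_{n-1}(f)_p\le J\,\omega_m\Big(f,\frac{\alpha\pi}n\Big)_p,
$$
and set
$$
J_m(\alpha)_p:=\sup_{n\ge1}J_m(n,\alpha)_p,\qquad
\gamma_m:=\binom m{\lfloor m/2\rfloor}^{-1}\asymp 2^{-m}\sqrt m .
$$

Kryakin \cite{K} discovered that these constants decay exponentially.
He bounded $E_n(f)$ by $Cm^{5/2}2^{-m}\omega_m(f,2\pi/n)$.
Foucart, Kryakin and Shadrin \cite{FKS} then proved
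$J_m(2)\le5\gamma_m$ and $J_m(1)=O(\gamma_m\sqrt m\log m)$, together with
the lower bounds
$$
J_m(\alpha)\ge\gamma_m\quad(m\text{ even}),\qquad
J_m(\alpha)\ge\frac m{m+1}\gamma_m\quad(m\text{ odd}). \eqno(1)
$$
The value $\alpha=1$ is critical: for $\alpha<1$ the function $\cos nx$
shows that $J_m(\alpha)/\gamma_m$ grows exponentially. The best general
upper bounds known to us are due to Babenko and Kryakin \cite{BK}; see
also \cite{BKS}, and \cite{VZ,Ba} for related estimates.

\medskip
{\bf Theorem BK.} {\it We have
$J_m(\alpha)\le\gamma_m\sec\frac\pi{2\alpha}$ for $\alpha>1$, and
$J_m(1)\le C\sqrt m\,\gamma_m$.}
\medskip

Both \cite{FKS} and \cite{BK} ask whether $J_m(1)/\gamma_m$ is bounded.
Our main result shows that it is.

\medskip
{\bf Theorem 1.} {\it For $f\in C(T)$, $m,n\ge1$ and $\alpha\ge1$,}
$$
E_{n-1}(f)\le\Big(1+\frac2{5\alpha^2}\Big)\gamma_m\,
\omega_m\Big(f,\frac{\alpha\pi}n\Big).
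$$

{\bf Corollary.}
$$
\frac m{m+1}\gamma_m\le J_m(1)\le\frac75\gamma_m,\qquad
\frac m{m+1}\gamma_m\le J_m(2)\le\frac{11}{10}\gamma_m .
$$

\noindent
So the factor $7/5$ at the step $\pi/n$ is below the factor $\sqrt2$
that Theorem BK gives at the step $2\pi/n$. For $m\le2$ smaller factors
are known, namely $5/4$ and $17/16$ in the two cases of the
Corollary \cite{FKS}.

As in \cite{K}, the key is a difference version of the Bohr--Favard
inequality. We obtain it from a linear method of approximation, so that
nothing is lost in passing to Theorem 1.

\medskip
{\bf Theorem 2.} {\it For $m,n\ge1$ and $\alpha\ge1$ there is a
convolution operator $L$ with values in $T_{n-1}$ such that, for
$1\le p\le\infty$,
$$
\|f-Lf\|_p\le\Big(1+\frac2{5\alpha^2}\Big)\gamma_m\,
\omega_m\Big(f,\frac{\alpha\pi}n\Big)_p .
$$
In particular, the right side bounds $\|f\|_p$ if $f\perp T_{n-1}$.}
\medskip

Conjecture 2.1 of \cite{FKS} states that $J_m(1)=\gamma_m$ for all $m$.
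For $m=1$ this is Korneichuk's theorem \cite{Ko}. The conjecture fails
already for $m=2$, and enlarging the step does not save it.

\medskip
{\bf Theorem 3.} {\it For every even $m\ge2$ and every $\alpha>0$,}
$$
\liminf_{n\to\infty}J_m(n,\alpha)>\gamma_m .
$$

The next theorem confirms the order in $L_p$ that was guessed in
\cite{FKS} for $\alpha=2$. Chernykh \cite{Ch} found the exact constant
for $p=2$, $\alpha=2$. Ivanov \cite{I} obtained an upper bound of this
order for the larger step $\pi m^{1/3}/n$, and the lower bound for
$p\ge2$.

\medskip
{\bf Theorem 4.} {\it Let $1\le p\le\infty$, $1/p+1/p'=1$,
$q:=\min(p,p')$ and $\alpha\ge1$. With absolute constants $c,C>0$,}
$$
c\,m^{1/(2q)}2^{-m}\le J_m(\alpha)_p\le C\,m^{1/(2q)}2^{-m}.
$$

Finally, the Corollary can be sharpened for large $m$.

\medskip
{\bf Theorem 5.}
$$
\limsup_{m\to\infty}J_m(1)/\gamma_m<1.09,\qquad
\limsup_{m\to\infty}J_m(2)/\gamma_m<1.03 .
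$$

\noindent
We do not find the exact value of $J_m(\alpha)$. We also leave open
whether $J_m(\alpha)/\gamma_m\to1$ as $m\to\infty$, and whether
$J_m(1)=\gamma_m$ for odd $m\ge3$.

Averages of central differences were used for this problem in
\cite{K}, following Brudnyi and Ivanov--Takev. Formulas (5) and (6)
below, and the integral for $1-\theta$ in Section 3, come from
\cite{FKS}. The comparison of multipliers is in the spirit of Boman and
Shapiro \cite{BS}. The proofs in \cite{FKS,BK} invert a single averaged
difference, and it is shown there that this loses $\sqrt m$ at
$\alpha=1$. We avoid the loss by means of Lemma 3, a truncated
reproducing formula of Calder\'on type in which each step $t$ has its
own multiplier.

\section{Smoothing operators}\label{sec2}

Fix $k\ge1$ and put
$$
a_j:=\gamma_{2k}\binom{2k}{k+j},\qquad
\lambda:=\sum_{|j|\le k}a_j=4^k\gamma_{2k},\qquad
\theta:=\frac8{\pi^2}\sum_{\substack{1\le j\le k\\ j\text{ odd}}}\frac{a_j}{j^2},
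$$
$$
W_tf(x):=\sum_{|j|\le k}(-1)^ja_jf(x+jt)=(-1)^k\gamma_{2k}\Delta_t^{2k}f(x).
$$
The operator $W_t$ multiplies $e^{i\xi x}$ by $S(t\xi)$, where
$$
S(u):=\lambda\sin^{2k}\frac u2=1+2\sum_{j=1}^k(-1)^ja_j\cos ju .
$$
Termwise integration gives
$$
\int_0^\pi S(u)\,du=\pi,\qquad
\int_0^\pi uS(u)\,du=\frac{\pi^2}2(1+\theta). \eqno(2)
$$

Let $B$ be the algebra of functions
$b(\xi)=\int e^{iu\xi}d\beta(u)$, where $\beta$ is a finite measure on
$\mathbb R$, with the norm $\|b\|_B:=|\beta|(\mathbb R)$. This norm is
invariant under dilations. The operator
$$
b(hD)f(x):=\int f(x+hu)\,d\beta(u)
$$
multiplies the $j$-th Fourier coefficient by $b(hj)$. Its norm in
$L_p(T)$ is at most $\|b\|_B$.

\medskip
{\bf Lemma 1.} {\it Let $\rho$ be a finite positive measure on
$[0,\alpha]$, and let $b_t\in B$ be real, even, bounded in norm and
piecewise continuous in $t>0$. Suppose that
$$
M(\xi):=\int b_t(\xi)S(t\xi)\,d\rho(t) \eqno(3)
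$$
equals $1$ for $|\xi|\ge\pi$. Put $h:=\pi/n$ and $Lf:=f-M(hD)f$. Then
$Lf\in T_{n-1}$ and}
$$
\|f-Lf\|_p\le\gamma_{2k}\,\omega_{2k}(f,\alpha h)_p\int\|b_t\|_B\,d\rho(t).
$$

\begin{proof}
We have $M(hj)=1$ for $|j|\ge n$, and
$f-Lf=\int b_t(hD)W_{th}f\,d\rho(t)$.
\end{proof}

For $0<\varepsilon\le\pi$ consider the pair of triangles
$$
\Lambda_\varepsilon(\xi):=\Big(1-\frac{\big||\xi|-\pi\big|}\varepsilon\Big)_+ .
$$

{\bf Lemma 2.} {\it We have $\|\Lambda_\varepsilon\|_B=4/\pi$. If
$b\in B$ is even, then
$\|b\Lambda_\varepsilon\|_B\to\frac4\pi|b(\pi)|$ as $\varepsilon\to0$.}

\begin{proof}
Let $\Phi_\varepsilon\ge0$ be the Fej\'er kernel on $\mathbb R$, with
transform $(1-|\xi|/\varepsilon)_+$. Then $\Lambda_\varepsilon$ is the
transform of $2\Phi_\varepsilon(u)\cos\pi u$. The function $|\cos\pi u|$
has mean $2/\pi$ and an absolutely convergent Fourier series with
frequencies $2\pi j$. The transform of $\Phi_\varepsilon$ vanishes at
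$2\pi j$ for $j\ne0$. Hence
$\int2\Phi_\varepsilon(u)|\cos\pi u|\,du=4/\pi$.

The second claim is Wiener's localization argument. Treating the two
triangles separately, we get
$$
\|(b-b(\pi))\Lambda_\varepsilon\|_B\le
2\int\|\Phi_\varepsilon(\cdot-u)-\Phi_\varepsilon\|_{L_1(\mathbb R)}\,d|\beta|(u),
$$
and this tends to $0$ by dominated convergence.
\end{proof}

{\bf Lemma 3.} {\it Let
$N_\varepsilon:=\int_0^{2\pi}u\Lambda_\varepsilon(u)S(u)\,du$. There is
an even function $R_\varepsilon\ge0$ with
$\|R_\varepsilon\|_B\le4/(\pi\lambda)$ such that, for $\xi\ne0$,
$$
\int_0^1t\Lambda_\varepsilon(t\xi)S(t\xi)\,dt+R_\varepsilon(\xi)S(\xi)
\le\frac{N_\varepsilon}{\xi^2}, \eqno(4)
$$
with equality for $|\xi|\ge\pi$.}

\begin{proof}
Define
$$
R_\varepsilon(\xi):=\frac1{\xi^2S(\xi)}\int_\xi^{2\pi}
u\Lambda_\varepsilon(u)S(u)\,du,\qquad \pi\le\xi<2\pi .
$$
Put $R_\varepsilon(\xi):=R_\varepsilon(2\pi-\xi)$ for $0<\xi<\pi$, and
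$R_\varepsilon(\xi):=0$ for $\xi=0$ and $\xi\ge2\pi$. Extend it evenly.

For $\xi>0$ the first term in (4) is
$\xi^{-2}\int_0^\xi u\Lambda_\varepsilon S\,du$. This gives equality for
$\xi\ge\pi$. For $0<\xi<\pi$ the inequality follows from
$$
R_\varepsilon(\xi)S(\xi)=\frac1{(2\pi-\xi)^2}\int_{2\pi-\xi}^{2\pi}
u\Lambda_\varepsilon S\,du
\le\frac1{\xi^2}\int_\xi^{2\pi}u\Lambda_\varepsilon S\,du .
$$

To estimate the norm, let $0<v\le\pi$ and substitute $u=2\pi-zv$:
$$
R_\varepsilon(2\pi-v)=\int_0^1\frac v{2\pi-v}\cdot\frac{2\pi-zv}{2\pi-v}
\cdot\frac{(zv-\pi+\varepsilon)_+}\varepsilon\cdot
\Big(\frac{\sin(zv/2)}{\sin(v/2)}\Big)^{2k}dz .
$$
Each of the four factors is nonnegative, nondecreasing and convex in
$v$. For the last one this holds because, by the product formula for the
sine,
$$
\log\frac{\sin(zv/2)}{\sin(v/2)}=\log z+\sum_{j\ge1}d_j(1-z^{2j})v^{2j},
\qquad d_j>0 .
$$
Products and integrals preserve these three properties. Thus
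$s\mapsto R_\varepsilon(\pi+s)$ is continuous, convex and nonincreasing
on $[0,\infty)$, and vanishes for $s\ge\pi$. As in P\'olya's criterion,
it is a mixture of the functions $(1-s/\eta)_+$, $0<\eta\le\pi$, with
total weight $R_\varepsilon(\pi)$. So $R_\varepsilon$ is the same
mixture of the $\Lambda_\eta$, and Lemma 2 gives
$\|R_\varepsilon\|_B\le\frac4\pi R_\varepsilon(\pi)$.

On $[\pi,2\pi]$ we have $u\Lambda_\varepsilon(u)\le u(2\pi-u)/\pi\le\pi$.
Therefore $R_\varepsilon(\pi)\le1/\lambda$ by (2).
\end{proof}

\section{Proofs of Theorem 2 and Theorem 1}\label{sec3}

Theorem 1 is contained in Theorem 2. Since
$\gamma_{2k-1}=2\gamma_{2k}$ and $\omega_{2k}\le2\omega_{2k-1}$, we may
assume that $m=2k$.

Integrating the cosine expansion of $S$, we find
$$
1=\int_0^12(1-t)S(t\xi)\,dt+\frac{P(\xi)}{\xi^2},\quad
P(\xi):=4\sum_{j=1}^k(-1)^{j+1}\frac{a_j}{j^2}(1-\cos j\xi). \eqno(5)
$$
The numbers $a_j/j^2$ decrease, so the constant term of $P$ is positive
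and
$$
\|P\|_B\le4\sum_{j=1}^k(-1)^{j+1}\frac{a_j}{j^2}
+4\sum_{j=1}^k\frac{a_j}{j^2}=\pi^2\theta . \eqno(6)
$$
Also $P\ge0$. Indeed, $P$ is even and $2\pi$-periodic,
$P(0)=P'(0)=0$ and $P''=2(1-S)$. Since $S$ increases on $[0,\pi]$ and
has mean $1$ there, $P'\ge0$ on $[0,\pi]$.

Take $\varepsilon=\pi$ in Lemma 3. By symmetry about $\pi$ and (2),
$$
N_\pi=\pi\int_0^{2\pi}\Lambda_\pi S\,du=2\int_0^\pi uS\,du=\pi^2(1+\theta).
$$
Define
\begin{align*}
M(\xi):={}&\int_0^12(1-t)S(\alpha t\xi)\,dt\\
&+\frac{P(\alpha\xi)}{\alpha^2N_\pi}
\Big(\int_0^1t\Lambda_\pi(t\xi)S(t\xi)\,dt+R_\pi(\xi)S(\xi)\Big).
\tag{7}
\end{align*}
By (4), and (5) at the point $\alpha\xi$, we have $M=1$ for
$|\xi|\ge\pi$ and $0\le M\le1$ everywhere. Collect the terms with the
same step and use (6) and Lemmas 2 and 3. This puts $M$ in the form (3)
with $b_t\ge0$, $\|b_t\|_B\le1$, and a measure $\rho$ of total mass
$$
A=1+\frac{\pi^2\theta}{\alpha^2N_\pi}\cdot\frac4\pi\Big(\frac12+\frac1\lambda\Big)
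=1+\frac{c_k}{\alpha^2},\qquad
c_k:=\frac{2\theta}{\pi(1+\theta)}\Big(1+\frac2\lambda\Big).
$$
By Lemma 1 it remains to check that $c_k<2/5$.

For $k=1,2,3$ the pairs $(\pi^2\theta,\lambda)$ are $(4,2)$,
$(\frac{16}3,\frac83)$ and $(\frac{272}{45},\frac{16}5)$. They give
$c_1<0.368$, $c_2<0.391$ and $c_3<0.393$.

Let $k\ge4$ and $y:=(1-\theta)/2$. By (2) and $u\ge\sin u$,
$$
y=\frac1{\pi^2}\int_0^\pi(\pi-u)S(u)\,du
=\frac{4\lambda}{\pi^2}\int_0^{\pi/2}u\cos^{2k}u\,du
\ge\frac{4\lambda}{\pi^2(2k+1)} .
$$
When $k$ is replaced by $k+1$, $\lambda$ is multiplied by
$(2k+2)/(2k+1)$. Hence $\lambda^2/(2k+1)$ increases with $k$. For $k=4$
we have $\lambda=128/35$, so for all $k\ge4$
$$
\lambda y\ge\frac4{9\pi^2}\Big(\frac{128}{35}\Big)^2>\frac35,\qquad
c_k\le\frac{(1-2y)(1+10y/3)}{\pi(1-y)} .
$$
The quadratic $1.256(1-y)-(1-2y)(1+10y/3)$ has negative discriminant and
is therefore positive. Thus $c_k<1.256/\pi<2/5$. Theorems 2 and 1
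follow, and with (1) they give the Corollary.

\section{Proof of Theorem 3}\label{sec4}

Let $m=2k$ and $\delta:=\alpha\pi/n$. We first show that a
Jackson--Stechkin inequality for continuous functions extends to
discontinuous ones.

\medskip
{\bf Lemma 4.} {\it Suppose that $J_{2k}(n,\alpha)\le K\gamma_{2k}$. Let
$F$ be a bounded Borel function on $T$ with $|W_tF(x)|\le1$ for all
$x\in T$ and $0\le t\le\delta$. Then some $\tau\in T_{n-1}$ satisfies
$|F(x)-\tau(x)|\le K$ for every $x\in T$.}

\begin{proof}
Let $X\subset T$ be finite. By duality there is a measure $\nu$ on $X$,
of norm at most $1$ and orthogonal to $T_{n-1}$, such that
$$
\min_{\tau\in T_{n-1}}\max_X|F-\tau|=\int F\,d\nu .
$$
For $f\in C(T)$ we have
$$
\Big|\int f\,d\nu\Big|\le E_{n-1}(f)\le
K\max_{T\times[0,\delta]}|W_tf(x)| .
$$
By the Hahn--Banach and Riesz theorems there is a measure $\mu$ on
$T\times[0,\delta]$, of norm at most $K$, with
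$$
\int f\,d\nu=\int W_tf(x)\,d\mu(x,t),\qquad f\in C(T).
$$
Each side is the integral of $f$ against a finite Borel measure on $T$.
These two measures coincide, so the identity also holds for $F$. Hence
$\int F\,d\nu\le K$.

The sets $\{\tau\in T_{n-1}:|F-\tau|\le K\text{ on }X\}$ are thus
nonempty. They are compact when $X$ has at least $2n-1$ points, and they
have the finite intersection property. Any common element will do.
\end{proof}

The lower bound (1) comes from a single jump. We use a function that
jumps everywhere. Put $V:=\mathbb Q+\pi\mathbb Q$ and
$$
\sigma(a+b\pi):=\operatorname{sgn}a\quad(a,b\in\mathbb Q),\qquad
\sigma(x):=0\quad(x\notin V).
$$
This is a $2\pi$-periodic Borel function, and it takes each of the
values $\pm1$ on a dense set.

If two terms of a progression $x+jt$, $j\in\mathbb Z$, lie in $V$, then
$x,t\in V$ and $\sigma(x+jt)$ is monotone in $j$. Otherwise at most one
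value $\sigma(x+jt)$ is nonzero. In both cases the variation of $\sigma$
along the progression is at most $2$. Moreover,
$$
\Big|\sum_{i=-k}^j(-1)^ia_i\Big|=\gamma_{2k}\binom{2k-1}{k+j}\le\frac12,
\qquad -k\le j\le k,
$$
and this sum vanishes for $j=k$. Summation by parts gives
$$
|W_t\sigma(x)|\le1\qquad\text{for all }x,t. \eqno(8)
$$

Define $\kappa>0$, independent of $n$, by
$3\lambda(e^{\kappa k\alpha\pi}-1)=1$. Let $\eta$ be the periodic
function equal to $e^{-\kappa n|x|}$ on $[-\pi,\pi]$, and let
$$
F:=\sigma+\eta\,(2-\sigma).
$$
For $|j|\le k$ and $0\le t\le\delta$ we have
$|\eta(x+jt)-\eta(x)|\le\eta(x)/(3\lambda)$. Since $W_t$ annihilates
constants,
\begin{align*}
W_tF(x)={}&(1-\eta(x))W_t\sigma(x)\\
&+\sum_{|j|\le k}(-1)^ja_j\big(\eta(x+jt)-\eta(x)\big)\big(2-\sigma(x+jt)\big).
\end{align*}
By (8), $|W_tF(x)|\le(1-\eta(x))+\eta(x)=1$.

Suppose that the theorem is false. Then
$J_{2k}(n,\alpha)\le(1+\varepsilon_n)\gamma_{2k}$ along a sequence of
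$n\to\infty$, where $0<\varepsilon_n\to0$. Lemma 4 provides
$\tau_n\in T_{n-1}$ with $|F-\tau_n|\le1+\varepsilon_n$ everywhere. Now
$F=1+\eta$ on one dense set and $F=-1+3\eta$ on another. By continuity,
$$
\eta-\varepsilon_n\le\tau_n\le3\eta+\varepsilon_n\qquad\text{on }T .
$$
The entire functions $g_n(z):=\tau_n(z/n)$ therefore satisfy
$|g_n(z)|\le(3+\varepsilon_n)e^{|\operatorname{Im}z|}$. A subsequence
converges locally uniformly to an entire function $g$ of exponential
type with
$$
e^{-\kappa|x|}\le g(x)\le3e^{-\kappa|x|},\qquad x\in\mathbb R .
$$
By the Paley--Wiener theorem the Fourier transform of $g$ has compact
support. By the upper bound it is analytic in a strip around
$\mathbb R$. Hence $g=0$, which contradicts the lower bound. This proves
Theorem 3.

\section{Proof of Theorem 4}\label{sec5}

{\it Upper bound.} Use the multiplier (7) with $k=m$, written in the
form (3), and let $h=\pi/n$. Recall that $0\le b_t\le1$, $M\le1$ and
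$1\le A\le7/5$. For functions $F_t(x)$ on $[0,\alpha]\times T$, equipped
with the measure $A^{-1}d\rho\,dx$, define
$$
GF:=(-1)^m\gamma_{2m}\int b_t(hD)\Delta_{th}^mF_t\,d\rho(t).
$$
For $F_t=\Delta_{th}^mf$ we have $GF=f-Lf$ and
$\|F\|_p\le\omega_m(f,\alpha h)_p$. So it suffices to bound the norm of
$G$ in $L_p$.

In $L_1$ and $L_\infty$ this norm is at most
$A2^m\gamma_{2m}=A2^{-m}\lambda$. For $L_2$, the Cauchy--Schwarz
inequality and $b_t^2\le b_t$ give
\begin{align*}
|\widehat{GF}(j)|^2
&\le\gamma_{2m}\int b_t(hj)^2S(thj)\,d\rho\int|\widehat{F_t}(j)|^2d\rho\\
&\le\gamma_{2m}M(hj)\int|\widehat{F_t}(j)|^2d\rho .
\end{align*}
Hence the norm in $L_2$ is at most
$(A\gamma_{2m})^{1/2}\le A2^{-m}\lambda^{1/2}$. By the Riesz--Thorin
theorem,
$$
J_m(\alpha)_p\le\frac75\,2^{-m}\lambda^{1/q},\qquad
\lambda=4^m\gamma_{2m}\asymp\sqrt m .
$$

{\it Lower bound.} For $p=\infty$ use (1). For finite $p$, let $s_{n-1}$
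be the Fourier partial sum. Since $f-s_{n-1}f\perp T_{n-1}$,
$$
E_{n-1}(f)_p\ge\frac{\int_Tf\,(f-s_{n-1}f)}{\|f-s_{n-1}f\|_{p'}} . \eqno(9)
$$

Let $2\le p<\infty$. Fix $n>m\alpha$, and let $f$ be the characteristic
function of $[0,\varepsilon]$, where $\varepsilon\to0$. Then
$\|s_{n-1}f\|_\infty=O(\varepsilon)$, so (9) gives
$E_{n-1}(f)_p\ge(1-o(1))\varepsilon^{1/p}$. For $|t|\le\alpha\pi/n$ the
nodes of $\Delta_t^m$ that fall in the support of $f$ are consecutive.
Therefore $|\Delta_t^mf|\le2\max_j\binom{m-1}j\le2/\gamma_m$. Also
$\|\Delta_t^mf\|_1\le2^m\varepsilon$. Hence
$$
\omega_m(f,\alpha\pi/n)_p\le(2^m\varepsilon)^{1/p}(2/\gamma_m)^{1/p'}
\le C\varepsilon^{1/p}2^mm^{-1/(2p')},
$$
as required.

Let $1\le p<2$. Fix a smooth real $\psi\not\equiv0$ supported in
$[1,2]$. Put $f(x):=\psi(x)\cos nx^2$ on $[-\pi,\pi)$, and let
$n\to\infty$. For $|j|<n$ the phases $\pm nx^2-jx$ have derivative at
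least $n$ in modulus on $[1,2]$. Two integrations by parts give
$\widehat f(j)=O(n^{-2})$, so $\|s_{n-1}f\|_\infty\to0$. By (9),
$E_{n-1}(f)_p\ge c>0$ for large $n$, with $c$ depending only on $\psi$.

Uniformly in $|x|\le\pi$ and $0\le u\le\alpha\pi$,
$$
\Delta_{u/n}^m\big(\psi(x)e^{inx^2}\big)
=\psi(x)e^{inx^2}(2i\sin ux)^m+O(1/n).
$$
Moreover, $\int_1^2|\sin ux|^{mp}dx\le Cm^{-1/2}$ for all $u\ge0$. For
$u<1/2$ the integrand is at most $\sin^m1$. For $u\ge1/2$, cover
$[u,2u]$ by at most $u/\pi+1$ periods and use
$\int_0^\pi\sin^mv\,dv\le Cm^{-1/2}$. Thus
$\omega_m(f,\alpha\pi/n)_p\le C2^mm^{-1/(2p)}$ for large $n$. The proof
is complete.

\section{Proof of Theorem 5}\label{sec6}

Again it suffices to take $m=2k$. We replace the weight $2(1-t)$ in (5)
by a more general one. Let $\phi\ge0$ be continuous and piecewise linear
on $[0,\infty)$, with $\phi=0$ on $[1,\infty)$ and $\int\phi=1$. Two
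integrations by parts give $\int\phi(t)\cos t\xi\,dt=b(\xi)/\xi^2$,
where $b$ is a finite sum of cosines. Hence
$$
1=\int_0^1\phi(t)S(t\xi)\,dt+\frac{P_k(\xi)}{\xi^2},\qquad
P_k(\xi):=2\sum_{j=1}^k(-1)^{j+1}\frac{a_j}{j^2}\,b(j\xi).
$$
As $k\to\infty$, each $a_j$ tends to $1$, so $P_k$ converges in $B$ to a
function $P_\infty$. By Poisson's summation formula,
$$
r(x):=\frac{P_\infty(\pi x)}{(\pi x)^2}
=1-\frac2x\sum_{l>0,\ l\text{ odd}}\phi(l/x),\qquad x>0 .
$$

Form the multiplier (7) with $\phi$, $P_k$ and an arbitrary
$\varepsilon$ in place of $2(1-t)$, $P$ and $\pi$. Lemmas 1 and 3 give
$$
\frac{J_{2k}(\alpha)}{\gamma_{2k}}\le1+\frac1{\alpha^2N_\varepsilon}
\Big(\int_0^1t\,\|P_k(\alpha\,\cdot/t)\Lambda_\varepsilon\|_B\,dt
+\frac{4\|P_k\|_B}{\pi\lambda}\Big).
$$
Let $k\to\infty$. Then $\lambda\to\infty$, and
$N_\varepsilon\to2\pi^2$ because $S/2\pi$ tends on $[0,2\pi]$ to the
unit mass at $\pi$. Next let $\varepsilon\to0$, using Lemma 2 and
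dominated convergence. After the substitution $x=\alpha/t$ we obtain
$$
\limsup_{m\to\infty}\frac{J_m(\alpha)}{\gamma_m}
\le1+\frac2\pi\int_\alpha^\infty|r(x)|\frac{dx}x . \eqno(10)
$$
The sum in $r$ is a midpoint rule for $\int\phi$, so
$|r(x)|\le\operatorname{Var}(\phi)/x$. By approximation and dominated
convergence, (10) remains true when $\phi$ has a jump at $t=1$.

For $2j-1<x<2j+1$ put $v:=(x-2j)/x$. The weights $\phi=1$ and
$\phi=2(1-t)$ on $[0,1]$ give $r=v$ and $r=v^2$, respectively.

For $\alpha=1$ take $\phi=(5-4t)/3$ on $[0,1]$. Then $r=(v+2v^2)/3$ and
$$
\int_1^3|r|\frac{dx}x=\int_{-1}^{1/3}\frac{|v+2v^2|}{3(1-v)}\,dv
=\log\frac43-\frac{11}{54}<0.0840 .
$$
For $x>3$ we have $3|r|=|v|+2v|v|$. The integral of $v|v|/x$ over each
interval $[2j-1,2j+1]$ is negative. By Wallis's product,
\begin{align*}
\int_3^\infty|r|\frac{dx}x
&\le\frac13\sum_{j\ge2}\Big(\frac2{4j^2-1}+\log\Big(1-\frac1{4j^2}\Big)\Big)\\
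&=\frac19+\frac13\log\frac8{3\pi}<0.0565 .
\end{align*}
The right side of (10) is thus less than $1+0.281/\pi<1.09$.

For $\alpha=2$ take $\phi=2(1-t)$. Then
$$
\int_2^\infty v^2\frac{dx}x\le
\Big(\log\frac32-\frac7{18}\Big)+\Big(\log\frac53-\frac{112}{225}\Big)
+\frac23\sum_{j\ge3}\frac1{(2j-1)^3}<0.043 ,
$$
where the three terms correspond to $[2,3]$, $[3,5]$ and $[5,\infty)$.
The right side of (10) is less than $1.03$, and Theorem 5 is proved.

\end{document}
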